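\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ob}{\mathrm{ob}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}

\begin{document}

\title[Curves that move to first order]{Families of curves on Fermat Calabi--Yau hypersurfaces that move to first order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Fermat Calabi--Yau hypersurface of each dimension $n\ge 3$ has a divisor swept out by immersed rational curves, and a covering family of elliptic curves, whose members extend to every first order deformation of the hypersurface. On the Fermat quintic this gives a family of immersed rational curves with constant Abel--Jacobi map. Thus the first order form of Clemens' finiteness conjecture is false. We also give a criterion for such a family to extend to all orders. The conjecture itself remains open.
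\end{abstract}

\maketitle

\section{Introduction}

Counting curves on the quintic threefold has a virtual side and a geometric side. For the virtual side, Chang, Li, Li and Liu introduced Mixed-Spin-P fields \cite{CLLL}. Their method has led to the polynomial structure of the Gromov--Witten potentials \cite{CGL} and to the conifold gap \cite{CGYZ}. The polynomial form of the Landau--Ginzburg/Calabi--Yau correspondence is proved in all genera in \cite{GJR}. On the geometric side it is still unknown whether the genus zero invariants count finite sets. Clemens conjectured that a general quintic contains finitely many rational curves of each degree \cite{Cl}. This was proved for degrees at most $11$ in \cite{Ka,JK,Co1,Co2}.

A companion question asks whether a general Calabi--Yau hypersurface is covered by elliptic curves. Voisin showed that it is not swept out by abelian varieties of dimension at least two, and that for the quintic Clemens' conjecture excludes elliptic curves as well \cite{Vo3}.

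There is a natural approach to both questions that is uniform in the degree. An immersion $f:C\to X$ with normal bundle $N_f$ has an obstruction map
\begin{equation}\label{ob}
\ob_f:H^1(X,T_X)\longrightarrow H^1(C,f^*T_X)\longrightarrow H^1(C,N_f).
\end{equation}
It extends to the first order deformation $\theta$ of $X$ exactly when $\ob_f(\theta)=0$ \cite{Ho}. We say that $f$ \emph{moves to first order} if $\ob_f=0$. A family of curves on a very general hypersurface deforms with the hypersurface, so its general member moves to first order. For hypersurfaces of large degree this necessary condition is the basis of the theorems of Ein and Voisin \cite{Ei,Vo1}.

On a Calabi--Yau threefold, $\ob_f$ is dual to the differential of the Abel--Jacobi map. One may therefore hope to prove finiteness by showing that a family of immersed rational curves never has constant Abel--Jacobi map; see \cite{Cl} and the account in \cite{Ag}. The lines on the Fermat quintic do behave this way \cite{AK}. Voisin observed that the hope fails on the double cover of $\PP^3$ branched along an octic, where the tritangent lines lift to a family of rational curves \cite{Vo2}. In that example every deformation keeps the covering involution, and finiteness itself fails. A general hypersurface has no automorphisms. We prove that the approach fails for hypersurfaces nevertheless.

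\begin{theo}\label{main}
Let $n\ge 3$ and let $X\subset\PP^{n+1}$ be the Fermat hypersurface of degree $n+2$, with hyperplane class $h$.
\begin{enumerate}
\item There is an $(n-2)$-dimensional family of immersed rational curves on $X$ that sweeps out a divisor. Its members have normal bundle $\cO^{\oplus (n-2)}\oplus\cO(-2)$.
\item There is an $(n-1)$-dimensional family of immersed elliptic curves that dominates $X$. Its members have trivial normal bundle.
\item Every member of either family moves to first order, and its class in $CH_1(X)_\QQ$ is $2h^{n-1}$.
\end{enumerate}
\end{theo}

For the quintic $u^5+v^5=x_1^5+x_2^5+x_3^5$, one member of the first family is
\[
[x_1:x_2:x_3:u:v]=\bigl[\alpha(s+r):-\alpha(s-r):\beta:t^{-4}:t^4\bigr],\qquad s=t^5+t^{-5},
\]
where $r^2=-2$, $\alpha^5=1/(10r)$ and $\beta^5=6/5$. By (3) the Abel--Jacobi map is constant on this family. So neither question can be settled using only the smoothness of $X$ and the vanishing of $\ob_f$ for a general member of a family.

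Our second result tells what is missing for an actual counterexample.

\begin{theo}\label{allorder}
Let $X$ be a smooth quintic threefold, $S$ a smooth connected projective surface, and $\phi:S\to X$ an immersion such that $\phi^*:H^3(X,\QQ)\to H^3(S,\QQ)$ is zero. Then $\phi$ deforms to an immersion into a general quintic. In particular, if $S$ is uniruled then Clemens' conjecture is false.
\end{theo}

For $n=3$ the surface swept out in Theorem \ref{main} is immersed along each curve of the family, and symmetry would supply the cohomological hypothesis. It is not immersed everywhere (Corollary \ref{fail}). We have not found a uniruled surface that satisfies both hypotheses, and our results fall short of deciding either question above.

The construction adapts the double cover idea of \cite{Vo2}. We replace the involution by a dihedral group $G$ for which $X/G$ is a weighted projective space. The reflections in $G$ force invariant curves to move in families. The rotations make the group large enough that the character carried by the obstruction space does not occur in $H^1(X,T_X)$. Theorem \ref{allorder} is an application of the $T^1$-lifting method of Ran and Kawamata \cite{Ra,Kaw}.

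Section 2 reduces Theorem \ref{main} to the existence of one rational curve with a vanishing property. Section 3 constructs this curve from a Chebyshev polynomial. Section 4 proves Theorem \ref{allorder}.

All varieties are complex. An immersion is an unramified morphism, and an immersed curve is an immersion that is birational onto its image. When a map is deformed, its source is allowed to vary.

\section{Curves with dihedral symmetry}

In this section we introduce the symmetry group and determine the normal bundles of equivariant curves.

\subsection{The group action}
Put $N=n+2\ge5$ and $\zeta=e^{2\pi i/N}$. Let $V=\CC^{n+2}$ have coordinates $(x,u,v)$ with $x=(x_1,\dots,x_n)$. The dihedral group $G$ of order $2N$ acts on $V$ by
\[
\rho(x,u,v)=(x,\zeta u,\zeta^{-1}v),\qquad \sigma(x,u,v)=(x,v,u).
\]
We write $\sgn$ for the determinant character, so $\sgn(\rho)=1$ and $\sgn(\sigma)=-1$. We present the Fermat hypersurface $X$ by the invariant equation
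\[
F=u^N+v^N-x_1^N-\dots-x_n^N .
\]
The residue formula for the holomorphic volume form gives $K_X\cong\cO_X\otimes\sgn$ as $G$-equivariant line bundles. The invariant polynomials are freely generated by the $x_i$, $uv$ and $u^N+v^N$. Hence
\begin{equation}\label{quot}
X/G=\operatorname{Proj}\CC[x_1,\dots,x_n,uv]=\PP(1,\dots,1,2).
\end{equation}

\begin{lemm}\label{nosgn}
The character $\sgn$ does not occur in $H^1(X,T_X)$.
\end{lemm}

\begin{proof}
As $n\ge3$, we have $H^1(\cO_X(1))=H^2(\cO_X)=0$. The Euler sequence gives $H^1(T_{\PP^{n+1}}|_X)=0$. So the Kodaira--Spencer map from forms of degree $N$ to $H^1(X,T_X)$ is surjective. It is equivariant because $F$ is invariant.

The $\rho$-invariant monomials of degree $N$ are $u^N$, $v^N$ and the monomials in $x$ and $uv$. Thus the forms of degree $N$ with character $\sgn$ are the multiples of
\[
u^N-v^N=\tfrac1N(u\partial_u-v\partial_v)F .
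\]
This deformation comes from a vector field on $\PP^{n+1}$, so its Kodaira--Spencer class is zero.
\end{proof}

\begin{coro}\label{moves}
Let $f:C\to X$ be a $G$-equivariant immersion of a smooth projective curve. If $G$ acts on $H^1(C,N_f)$ through $\sgn$, then $f$ moves to first order.
\end{coro}

\begin{proof}
The map \eqref{ob} is equivariant, so it vanishes by Lemma \ref{nosgn}.
\end{proof}

\subsection{Equivariant deformations}
Let $f:C\to X$ be an immersed curve with $C$ projective and at worst nodal. Its normal bundle $N_f$ is the dual of the kernel of $f^*\Omega_X\to\Omega_C$. It is locally free of rank $n-1$. Deformations of $f$ have tangent space $H^0(N_f)$ and obstruction space $H^1(N_f)$. If $f$ is equivariant, then
\begin{equation}\label{det}
\det N_f\cong\omega_C\otimes\sgn .
\end{equation}

\begin{lemm}\label{equiv}
Suppose $f$ is equivariant and $H^1(N_f)^G=0$. Then the equivariant deformations of $f$ form a smooth germ with tangent space $H^0(N_f)^G$.
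\end{lemm}

\begin{proof}
The map $f$ has no automorphisms. The germ at $f$ of the space of stable maps is therefore the zero locus of a Kuranishi map $H^0(N_f)\to H^1(N_f)$, defined near the origin. Since $G$ is finite, this map can be chosen equivariant. It then sends $H^0(N_f)^G$ into $H^1(N_f)^G=0$. So the fixed locus of $G$ is the germ of $H^0(N_f)^G$. Over the fixed locus, $G$ acts on the universal curve and the universal map is equivariant.
\end{proof}

Let $G$ act on $\PP^1$ by $\rho(t)=\zeta t$ and $\sigma(t)=t^{-1}$. Put
\[
Z=[0]+[\infty],\qquad s=t^N+t^{-N}.
\]
The function $s$ is a coordinate on $\PP^1/G$.

\begin{defi}\label{good}
An equivariant immersion $f:\PP^1\to X$ is \emph{good} if
\begin{enumerate}
\item the preimage of the locus $u=v=0$ is $\{0,\infty\}$, and
\item $H^0(N_f(-Z))^G=H^1(N_f(-Z))^G=0$.
\end{enumerate}
\end{defi}

Let $f$ be good. The point $p=f(0)$ is fixed by $G$, so $f(\infty)=p$ as well. The tangent space at $p$ decomposes as
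\begin{equation}\label{tangent}
T_pX=\CC\partial_u\oplus\CC\partial_v\oplus W,
\end{equation}
where $\dim W=n-2$ and $G$ acts trivially on $W$. Comparing the characters of $\rho$ shows that the branches at $0$ and $\infty$ are tangent to $\partial_u$ and $\partial_v$ respectively. These are the only branches through $p$, so $f$ is birational onto its image.

\subsection{The rational curves}

\begin{prop}\label{rational}
Let $f$ be good. Then $N_f\cong\cO^{\oplus(n-2)}\oplus\cO(-2)$, and $G$ acts on $H^1(N_f)$ through $\sgn$. The good deformations of $f$ form a smooth family of dimension $n-2$ that sweeps out a divisor.
\end{prop}

\begin{proof}
Take invariants in the cohomology of $0\to N_f(-Z)\to N_f\to N_f|_Z\to0$. This gives
\[
H^1(N_f)^G=0,\qquad H^0(N_f)^G\cong (N_f|_0)^{\rho}=W .
\]
So a basis $e_1,\dots,e_{n-2}$ of invariant sections is linearly independent at $0$, and by symmetry at $\infty$.

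Let $M\subset N_f$ be the saturation of the subsheaf they generate. The invariant section $e_1\wedge\dots\wedge e_{n-2}$ identifies $\det M$ equivariantly with $\cO(D)$, where $D$ is an invariant effective divisor disjoint from $Z$. By \eqref{det},
\[
N_f/M\cong\omega_{\PP^1}(-D)\otimes\sgn .
\]
The group $H^1(N_f/M)^G$ is a quotient of $H^1(N_f)^G=0$. By Serre duality, no nonzero rational function with character $\sgn$ has its poles bounded by $D$.

Suppose $D\ne0$. Then its support contains an orbit $\{s=c\}$ with $c\in\CC$. The function
\[
\frac{t^N-t^{-N}}{t^N+t^{-N}-c}
\]
has character $\sgn$ and is regular away from this orbit. Its poles are simple. This is clear for $c\ne\pm2$, and for $c=\pm2$ the function equals $(t^N\pm1)/(t^N\mp1)$. This contradiction shows that $D=0$.

We obtain an equivariant exact sequence
\[
0\longrightarrow\cO^{\oplus(n-2)}\longrightarrow N_f\longrightarrow\omega_{\PP^1}\otimes\sgn\longrightarrow0 .
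\]
It splits since $H^1(\cO(2))=0$, and it gives $H^1(N_f)\cong\sgn$.

By Lemma \ref{equiv} the equivariant deformations form a smooth germ of dimension $n-2$. The action of $G$ on $\PP^1$ is rigid, and both conditions of Definition \ref{good} persist under small equivariant deformations. Finally $e_1,\dots,e_{n-2}$ are independent at every point. So the universal map is an immersion along the central curve, and its image has dimension $n-1$.
\end{proof}

\subsection{The elliptic curves}
Let $\nu:\PP^1\to C$ be the map to the nodal curve of genus one obtained by gluing $0$ to $\infty$. Call the node $q$. A good map factors as $f=f'\circ\nu$. The map $f':C\to X$ is equivariant, and it is an immersion because the two tangent directions at $p$ are independent.

\begin{prop}\label{elliptic}
The equivariant deformations of $f'$ form a smooth family of dimension $n-1$ that dominates $X$. A general small one is an immersed elliptic curve $g:E\to X$ such that $N_g$ is trivial and $G$ acts on $H^1(N_g)$ through $\sgn$.
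\end{prop}

\begin{proof}
Let $T^1=T_0\PP^1\otimes T_\infty\PP^1$ be the space of first order smoothings of the node. We use the standard exact sequences for an immersed nodal curve (cf.\ \cite[Lemma 2.6]{GHS}):
\begin{gather}
0\longrightarrow W\longrightarrow N_{f'}|_q\longrightarrow T^1\longrightarrow0,\label{fibre}\\
0\longrightarrow N_f\longrightarrow\nu^*N_{f'}\longrightarrow T^1\otimes\cO_Z\longrightarrow0 .\label{modif}
\end{gather}
Here $W$ is identified with the quotient of $T_pX$ by the two tangent lines, using \eqref{tangent}. The group $G$ acts trivially on $T^1$, because it fixes the product $uv$. Hence it acts trivially on $N_{f'}|_q$.

Twist \eqref{modif} by $\cO(-Z)$. The rotation $\rho$ acts on the two stalks of the last term by $\zeta^{\pm1}$, so that term has no invariants. As $f$ is good, we get $H^i(\nu^*N_{f'}(-Z))^G=0$ for $i=0,1$. The sequence
\[
0\longrightarrow\nu_*\bigl(\nu^*N_{f'}(-Z)\bigr)\longrightarrow N_{f'}\longrightarrow N_{f'}|_q\longrightarrow0
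\]
now gives
\[
H^1(N_{f'})^G=0,\qquad H^0(N_{f'})^G\cong N_{f'}|_q .
\]
By Lemma \ref{equiv} the equivariant deformations form a smooth germ of dimension $n-1$. Its tangent space surjects onto $T^1$ by \eqref{fibre}. So the source of a general deformation $g$ is a smooth curve $E$ of genus one. Being an immersed curve is an open condition.

The determinant of a basis of $H^0(N_{f'})^G$ is a section of $\det N_{f'}$ that does not vanish at $q$. This line bundle has degree zero by \eqref{det}, and $C$ is irreducible. So the determinant vanishes nowhere, and $N_{f'}$ has an invariant frame. Since $H^1(N_{f'})^G=0$, the frame extends to nearby equivariant maps. Thus $N_g\cong\cO_E^{\oplus(n-1)}$ equivariantly, and the tangent space of the family at $g$ is $H^0(N_g)$. The universal map is therefore \'etale along $E$, so it is dominant.

The character of $G$ on $H^1(\cO_E)$ is constant in the family. On $C$ it is dual to the character of the generator $dt/t$ of $H^0(\omega_C)$, which is $\sgn$. So $G$ acts on $H^1(N_g)=H^1(\cO_E)^{\oplus(n-1)}$ through $\sgn$.
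\end{proof}

\section{Existence of a good curve}

In this section we construct a good curve of degree $2N$ and complete the proof of Theorem \ref{main}.

\subsection{A sum of powers}
Let $C_k(s,y)$ be the binary form of degree $k$ with $C_k(T+T^{-1},1)=T^k+T^{-k}$. For $k\ge3$,
\[
C_k=s^k-k\,s^{k-2}y^2+\tfrac12k(k-3)\,s^{k-4}y^4-\cdots .
\]
Put $m=N-1=n+1$ and $P=yC_m$. The form $P$ has degree $N$ and is odd in $y$.

\begin{lemm}\label{waring}
There are linear forms $\ell_1,\dots,\ell_n$ in $s,y$ such that $P=\ell_1^N+\dots+\ell_n^N$ and such that
\begin{equation}\label{basis}
\ell_1^m,\ \dots,\ \ell_n^m,\ C_m,\ yC_{m-1}
\end{equation}
is a basis of the binary forms of degree $m$.
\end{lemm}

\begin{proof}
Suppose first that $n=3$. With $r^2=-2$ we have
\[
P=s^4y-4s^2y^3+2y^5=\frac{(s+ry)^5-(s-ry)^5}{10r}+\frac65\,y^5 .
\]
The fourth powers of $s+ry$, $s-ry$ and $y$ have the same span as $s^4-12s^2y^2$, $s^3y-2sy^3$ and $y^4$. Adding $C_4=s^4-4s^2y^2+2y^4$ and $yC_3=s^3y-3sy^3$ gives a basis.

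Now let $n\ge4$, so $m\ge5$. Let $I\subset\CC[\partial_s,\partial_y]$ be the ideal of operators that kill $P$. We use two classical facts \cite[\S1.3]{IK}.
\begin{enumerate}
\item[(a)] The ideal $I$ is generated by two coprime forms whose degrees add up to $N+2$.
\item[(b)] Let $\delta$ be a homogeneous operator of order $n$ with distinct linear factors, and let $\lambda_1,\dots,\lambda_n$ be nonzero linear forms killed by the respective factors. For $d\ge n$, the powers $\lambda_i^d$ are a basis of the kernel of $\delta$ in degree $d$.
\end{enumerate}

We first check that the third partial derivatives of $P$ are linearly independent. The forms $P_{ssy},P_{yyy}$ are even in $y$, and $P_{sss},P_{syy}$ are odd. Order the terms of each by increasing power of $y$. The ratios of the second coefficient to the first are
\[
\begin{array}{ll}
P_{ssy}:\ -\dfrac{3(m-2)(m-3)}{m-1},\qquad & P_{yyy}:\ -5(m-3),\\[3mm]
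P_{sss}:\ -\dfrac{(m-3)(m-4)}{m-1}, & P_{syy}:\ -\dfrac{5(m-3)(m-4)}{3(m-2)} .
\end{array}
\]
Equality in either row would force $3(m-2)=5(m-1)$, which is impossible. This proves independence.

So both generators of $I$ have degree at least $4$. By (a), both have degree at most $N-2=n$. Hence the linear system $I_n$ has no base points, and a general $\delta\in I_n$ has distinct factors. By (b) we can write $P=\sum_i c_i\lambda_i^N$.

Next we check that all $c_i$ are nonzero. An operator of order $N-j$ kills $P$ exactly when it kills the partial derivatives of $P$ of order $j$. These are independent for $j=3$, and hence for $j=2$. So $\dim I_n=n-2$ and $\dim I_{n-1}=n-4$. If some $c_i$ vanishes, then $\delta$ is the product of a linear operator and an element of $I_{n-1}$. Such products form a cone of dimension at most $n-3$, which a general $\delta$ avoids. We set $\ell_i=c_i^{1/N}\lambda_i$.

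It remains to show that \eqref{basis} is a basis. Write $Q=yC_{m-1}$. By (b) we need the linear forms $\delta C_m$ and $\delta Q$ to be independent. This means that
\[
\Delta(\delta)=\delta(\partial_sC_m)\,\delta(\partial_yQ)-\delta(\partial_yC_m)\,\delta(\partial_sQ)
\]
is nonzero. As $\Delta$ is a polynomial on the vector space $I_n$, it suffices to find one $\delta_0\in I_n$ with $\Delta(\delta_0)\ne0$.

Regard operators of order $n$ as linear functionals on forms of degree $n$. The three forms
\begin{align*}
P_{sy}&=m\bigl(s^{m-1}-3(m-2)s^{m-3}y^2+\cdots\bigr),\\
\partial_sC_m&=m\bigl(s^{m-1}-(m-2)s^{m-3}y^2+\cdots\bigr),\\
\partial_yQ&=s^{m-1}-3(m-1)s^{m-3}y^2+\cdots
\end{align*}
are even in $y$, and the first is proportional to neither of the others. So there is a functional $\delta_0$ that kills $P_{sy}$ and all forms odd in $y$, but kills neither $\partial_sC_m$ nor $\partial_yQ$. Since $P_{ss}$ and $P_{yy}$ are odd, $\delta_0$ lies in $I_n$. Since $\partial_yC_m$ is odd, $\Delta(\delta_0)\ne0$.
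\end{proof}

\subsection{The Chebyshev curve}
Take the forms of Lemma \ref{waring} and define
\begin{equation}\label{curve}
f(t)=\bigl[\ell_1(s,1):\dots:\ell_n(s,1):t^{1-N}:t^{N-1}\bigr],\qquad s=t^N+t^{-N}.
\end{equation}

\begin{prop}\label{exist}
The map \eqref{curve} is a good curve of degree $2N$ on $X$.
\end{prop}

\begin{proof}
Along $f$ we have $u^N+v^N=C_m(s,1)=\sum_i\ell_i(s,1)^N$. So $f$ maps to $X$, and it is visibly equivariant. The $\ell_i$ are pairwise non-proportional, so some $\ell_j$ involves $s$. The coordinates of $f$ therefore generate the line bundle $L=\cO(NZ)$. This identifies $f^*\cO(1)$ with $L$ in its natural linearization, and $f$ has degree $2N$.

The function $u/x_j$ has a simple zero at $0$, and $v/x_j$ has a simple zero at $\infty$. Elsewhere $u/v=t^{2-2N}$ is a unit with nonzero derivative. So $f$ is an immersion, and condition (1) of Definition \ref{good} holds.

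For condition (2), define $K$ by the exact sequence
\[
0\longrightarrow K\longrightarrow V\otimes L\xrightarrow{\ dF\ }L^{\otimes N}\longrightarrow0 .
\]
There are equivariant exact sequences
\[
0\to\cO\to K\to f^*T_X\to0,\qquad 0\to T_{\PP^1}\to f^*T_X\to N_f\to0 .
\]
The form $dt/t$ gives $\cO(-Z)\cong\omega_{\PP^1}\otimes\sgn$ and $T_{\PP^1}(-Z)\cong\cO\otimes\sgn$. Neither sheaf has invariant cohomology. Hence $H^i(N_f(-Z))^G=H^i(K(-Z))^G$. As $H^1(L(-Z))=0$, these two groups are the kernel and cokernel of
\begin{equation}\label{dF}
dF:\bigl(V\otimes H^0(L(-Z))\bigr)^G\longrightarrow H^0\bigl(L^{\otimes N}(-Z)\bigr)^G .
\end{equation}

The target of \eqref{dF} consists of the polynomials in $s$ of degree at most $m$. The source consists of the equivariant tuples $(\dot x,\dot u,\dot v)$ of Laurent polynomials in $t$ with exponents between $1-N$ and $N-1$. These are
\[
\dot x_i=a_i,\qquad \dot u=b\,t^{1-N}+c\,t,\qquad \dot v=b\,t^{N-1}+c\,t^{-1},
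\]
with $a_i,b,c\in\CC$. Using $(N-1)^2-1=N(N-2)$, we find
\[
\tfrac1N\,dF(\dot x,\dot u,\dot v)=b\,C_m(s,1)+c\,C_{m-1}(s,1)-\sum_i a_i\,\ell_i(s,1)^m .
\]
By Lemma \ref{waring} the map \eqref{dF} is bijective.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Apply Propositions \ref{rational} and \ref{elliptic} to the curve of Proposition \ref{exist}. The germs they provide lie in components of the $G$-fixed locus of the space of stable maps. The properties established there hold on nonempty Zariski open subsets of these components. These subsets are the families in (1) and (2). Their members move to first order by Corollary \ref{moves}.

Each member is a $G$-invariant cycle of degree $2N$. By \eqref{quot},
\[
CH_1(X)_\QQ^G=CH_1(X/G)_\QQ=\QQ .
\]
The class $h^{n-1}$ is invariant and has degree $N$. So each member has class $2h^{n-1}$. \qed

\section{Deformations to all orders}

In this section $X$ is a smooth quintic threefold. We prove Theorem \ref{allorder} and then compare it with the surface of Theorem \ref{main}.

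\subsection{Proof of Theorem \ref{allorder}}
Put $A_k=\CC[\tau]/(\tau^{k+1})$. We use two results.
\begin{enumerate}
\item[(i)] (The $T^1$-lifting theorem \cite{Ra,Kaw,FM}.) Let $D$ be a pro-representable functor on local Artin $\CC$-algebras. For $\xi\in D(A_k)$, let $T^1(\xi)$ be the set of its extensions to $A_k[\epsilon]/(\epsilon^2)$. If $T^1(\xi)\to T^1(\xi|_{A_{k-1}})$ is surjective for all $k\ge1$ and all $\xi$, then $D$ is smooth.
\item[(ii)] (Deligne \cite[Th\'eor\`eme 5.5]{De}.) Let $Y$ be smooth and proper over a local Artin $\CC$-algebra $A$. Then the modules $H^q(\Omega^p_{Y/A})$ are free and commute with base change, and the Hodge--de Rham spectral sequence degenerates.
\end{enumerate}
In (ii), the relative de Rham cohomology is functorially $H^*(Y_0,\CC)\otimes A$, where $Y_0$ is the closed fibre.

Let $D$ be the functor of deformations of the diagram $\phi:S\to X$. The diagram has no infinitesimal automorphisms, because $H^0(T_X)=0$ and $\phi$ is an immersion. So $D$ is pro-representable. Let $\phi_A:S_A\to X_A$ be a deformation over $A=A_k$, with normal line bundle $N_A$. There is an exact sequence
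\begin{equation}\label{T1}
0\longrightarrow H^0(N_A)\longrightarrow T^1(\phi_A)\longrightarrow H^1(T_{X_A/A})\longrightarrow H^1(N_A).
\end{equation}

By (ii), the volume form of $X$ extends to a generator $\Omega_A$ of $\Omega^3_{X_A/A}$. Contraction with $\Omega_A$ gives
\[
T_{X_A/A}\cong\Omega^2_{X_A/A},\qquad N_A\cong\Omega^2_{S_A/A}.
\]
The last map of \eqref{T1} becomes the pullback $H^1(\Omega^2_{X_A/A})\to H^1(\Omega^2_{S_A/A})$. By (ii) this is a graded piece of $\phi^*\otimes A$ on third cohomology, so it is zero. Thus \eqref{T1} reads
\[
0\longrightarrow H^0(\Omega^2_{S_A/A})\longrightarrow T^1(\phi_A)\longrightarrow H^1(\Omega^2_{X_A/A})\longrightarrow0 .
\]
By (ii), restriction from $A_k$ to $A_{k-1}$ is surjective on the two outer terms. So it is surjective on the middle term, and $D$ is smooth by (i). The case $k=0$ shows that $D\to\operatorname{Def}(X)$ is surjective on tangent spaces. Both functors are smooth, so this morphism is smooth.

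To algebraize, choose a formal arc through $X$ in the space of quintics that lies in no proper closed subvariety. We have shown that $\phi$ extends over this arc. Since $\phi$ is finite, $\phi^*\cO(l)$ is very ample and has no higher cohomology for large $l$. Its sections extend over the arc and embed the deformation of $S$ in $\PP^4\times\PP^M$. This gives a formal arc in the relative Hilbert scheme over the space of quintics. A component containing the arc dominates that space. Smoothness and being an immersion are open conditions, so $\phi$ deforms to a general quintic.

Suppose $S$ is uniruled. Then so are its smooth deformations, and a very general quintic contains uncountably many rational curves. Infinitely many of them have the same degree, contrary to Clemens' conjecture. \qed

\subsection{The surface on the Fermat quintic}

\begin{coro}\label{fail}
Let $X$ be the Fermat quintic, and let $\phi:S\to X$ be the normalization of the closed surface swept out in Theorem \ref{main}(1). Then $S$ is singular or $\phi$ is ramified.
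\end{coro}

\begin{proof}
Suppose that $S$ is smooth and $\phi$ is an immersion. The group $G$ acts on $S$ and preserves each rational curve of the family. These curves cover a dense subset of $S$, and the Albanese map contracts them. So the Albanese map is $G$-invariant, and $G$ acts trivially on $H^1(S,\QQ)$. By Poincar\'e duality it acts trivially on $H^3(S,\QQ)$. On the other hand $H^3(X,\QQ)^G=0$ by \eqref{quot}. Hence $\phi^*$ vanishes on $H^3$.

By Theorem \ref{allorder}, $\phi$ deforms to a general quintic. A general curve of the family has trivial normal bundle in $S$, so it deforms with $S$ in a one-parameter family. A general quintic would then contain infinitely many irreducible rational curves of degree $10$. This contradicts Cotterill's theorem that a general quintic contains finitely many smooth rational curves of degree $10$ and no singular irreducible ones \cite{Co1}.
\end{proof}

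\begin{thebibliography}{CGYZ}

\bibitem[Ag]{Ag} R. Aguilar, \emph{The relative Clemens conjectures for $\frac12$-log Calabi--Yau threefolds}, arXiv:2601.11813.

\bibitem[AK]{AK} A. Albano and S. Katz, \emph{Lines on the Fermat quintic threefold and the infinitesimal generalized Hodge conjecture}, Trans. Amer. Math. Soc. 324 (1991).

\bibitem[CGL]{CGL} H.-L. Chang, S. Guo and J. Li, \emph{Polynomial structure of Gromov--Witten potential of quintic 3-folds}, Ann. of Math. 194 (2021).

\bibitem[CGYZ]{CGYZ} H.-L. Chang, S. Guo, L. You and H. Zhang, \emph{Conifold gap for the quintic threefold}, arXiv:2609.13921.

\bibitem[CLLL]{CLLL} H.-L. Chang, J. Li, W.-P. Li and C.-C. M. Liu, \emph{Mixed-Spin-P fields of Fermat quintic polynomials}, arXiv preprint, 2015.

\bibitem[Cl]{Cl} H. Clemens, \emph{Curves on higher-dimensional complex projective manifolds}, Proceedings of the International Congress of Mathematicians (Berkeley, 1986).

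\bibitem[Co1]{Co1} E. Cotterill, \emph{Rational curves of degree 10 on a general quintic threefold}, Comm. Algebra 33 (2005).

\bibitem[Co2]{Co2} E. Cotterill, \emph{Rational curves of degree 11 on a general quintic 3-fold}, Q. J. Math. 63 (2012).

\bibitem[De]{De} P. Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES 35 (1968).

\bibitem[Ei]{Ei} L. Ein, \emph{Subvarieties of generic complete intersections}, Invent. Math. 94 (1988).

\bibitem[FM]{FM} B. Fantechi and M. Manetti, \emph{On the $T^1$-lifting theorem}, J. Algebraic Geom. 8 (1999).

\bibitem[GHS]{GHS} T. Graber, J. Harris and J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003).

\bibitem[GJR]{GJR} S. Guo, F. Janda and Y. Ruan, \emph{All genus Landau--Ginzburg/Calabi--Yau correspondence for quintic 3-folds}, arXiv:2612.38690.

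\bibitem[Ho]{Ho} E. Horikawa, \emph{On deformations of holomorphic maps II}, J. Math. Soc. Japan 26 (1974).

\bibitem[IK]{IK} A. Iarrobino and V. Kanev, \emph{Power sums, Gorenstein algebras, and determinantal loci}, Lecture Notes in Math. 1721, Springer, 1999.

\bibitem[JK]{JK} T. Johnsen and S. Kleiman, \emph{Rational curves of degree at most 9 on a general quintic threefold}, Comm. Algebra 24 (1996).

\bibitem[Ka]{Ka} S. Katz, \emph{On the finiteness of rational curves on quintic threefolds}, Compositio Math. 60 (1986).

\bibitem[Kaw]{Kaw} Y. Kawamata, \emph{Unobstructed deformations: a remark on a paper of Z. Ran}, J. Algebraic Geom. 1 (1992).

\bibitem[Ra]{Ra} Z. Ran, \emph{Deformations of manifolds with torsion or negative canonical bundle}, J. Algebraic Geom. 1 (1992).

\bibitem[Vo1]{Vo1} C. Voisin, \emph{On a conjecture of Clemens on rational curves on hypersurfaces}, J. Differential Geom. 44 (1996); correction, 49 (1998).

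\bibitem[Vo2]{Vo2} C. Voisin, \emph{On some problems of Kobayashi and Lang; algebraic approaches}, Current Developments in Mathematics, 2003.

\bibitem[Vo3]{Vo3} C. Voisin, \emph{A geometric application of Nori's connectivity theorem}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 3 (2004).

\end{thebibliography}

\end{document}
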